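\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\C{\mathcal{C}}
\def\AlgC{\mathrm{Alg}\mathcal{C}}
\def\AlgCH{\texorpdfstring{$\AlgC$}{AlgC}}
\def\id{\mathrm{id}}

\begin{document}

\title{Algebraic fibrant objects via marked fillers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of Nikolaus' theorem that the algebraic fibrant objects of a
cofibrantly generated model category form a Quillen equivalent model category. It rests on
one universal construction and one lifting lemma for objects with a set of marked fillers.
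We assume neither that trivial cofibrations are monic nor that the category is locally
presentable.
\end{abstract}

\tableofcontents

\section{Introduction}

In a Kan complex every horn can be filled, and the fillers play the role of composites and
inverses in an $\infty$-groupoid. Choosing one filler for each horn turns these into
operations. The same can be done in any model category $\C$ whose fibrant objects are detected
by a set of trivial cofibrations with small domains, and leads to the category $\AlgC$ of
algebraic fibrant objects. Nikolaus proved that $\AlgC$ is a model category Quillen equivalent
to $\C$, provided that $\C$ is cofibrantly generated and its trivial cofibrations are monic
\cite[Theorem 2.20]{Nik}.

The difficulty lies in the colimits. Gluing algebraic fibrant objects produces horns with no
chosen filler and horns with several. Nikolaus repairs these two defects by nested transfinite
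constructions, uses the result to describe pushouts along free trivial cofibrations, and then
applies the transfer principle of Crans \cite{Cra}. Bourke \cite{Bou} gave a shorter proof for
combinatorial $\C$, without the assumption on monomorphisms; see also
\cite[Theorem 32]{BH}. He obtains free objects and colimits from Kelly's theorem on pointed
endofunctors \cite{Kel} and the theory of accessible monads, and he replaces the study of
pushouts by Quillen's path object argument \cite{Qui}.

Our approach is to allow both defects from the start. We consider objects of $\C$ in which an
arbitrary set of fillers is marked, and we need two facts about them. First, each has a
universal map to an algebraic fibrant object (proposition \ref{reflection}). This gives free
objects and all colimits at once. Second, a marking can be completed by lifting fillers along a
fibration (lemma \ref{key}). A trivial cofibration out of a fibrant object is split monic, so
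this lemma carries factorizations from $\C$ directly to $\AlgC$. The same lemma shows that the
unit is a trivial cofibration. After a small object argument, the model axioms follow in a few
lines. No transfer theorem, path object, description of pushouts or theory of monads is needed.
The result (theorem \ref{main}) covers the cases of Nikolaus and of Bourke together.

Several ingredients have predecessors. The choice of fillers in lemma \ref{key} is the device
by which Bourke makes a path object algebraic. We observe that it applies to the factorization
of an arbitrary morphism, and also to the unit. Johnson and Yau \cite{JY} lift algebra
structures to the middle object of a factorization in a similar spirit. Marked fillers imitate
the thin simplices of $T$-complexes \cite{Dak} and stratified sets \cite{Ver}, and proposition
\ref{reflection} is a simple instance of the transfinite constructions of \cite{Kel,Gar}.

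Section \ref{sec:alg} contains the whole proof. Section \ref{sec:small} is a supplement on
cofibrations and on the different conventions for smallness. In section \ref{sec:outlook} we
comment on the scope of the method.

\section{Algebraic fibrant objects}\label{sec:alg}

By a model category we mean a closed model category in Quillen's sense. A \emph{sequence} is a
diagram indexed by an ordinal. It is \emph{continuous} if its term at each limit ordinal is the
colimit of the earlier terms. An object $A$ is \emph{small} if $\hom(A,-)$ preserves the colimits
of all sequences whose length has sufficiently large cofinality. It is enough to test continuous
sequences, since any sequence can be made continuous by changing only its terms at limit
ordinals. Testing only continuous sequences of maps from a given class defines smallness
\emph{relative} to that class.

Let $\C$ be a cocomplete model category with a set $I$ of generating cofibrations and a set $K$
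of generating trivial cofibrations. As in \cite[2.1.17, 2.1.18]{Hov}, the domains of $I$ need
only be small relative to the cofibrations, and those of $K$ relative to the trivial
cofibrations. Fix a set of trivial cofibrations with small domains
$$\{\iota_j: A_j \to B_j\}_{j\in J}.$$
A \emph{horn} in $X$ is a map $h:A_j\to X$. A \emph{filler} is a map $b:B_j\to X$, and it fills
the horn $b\iota_j$. In both cases the index $j$ is part of the data. We assume that $X$ is
fibrant if and only if all its horns have fillers. We also fix an infinite regular cardinal
$\kappa$ such that every $\hom(A_j,-)$ preserves colimits of sequences whose length has
cofinality at least $\kappa$.

\begin{definition}
A \emph{marked object} is an object of $\C$ with a set of fillers, called marked. A
\emph{marked map} is a map which takes marked fillers to marked fillers. An \emph{algebraic
fibrant object}, or \emph{algebra} for short, is a marked object in which every horn has exactly
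one marked filler. The algebras and marked maps form the category $\AlgC$.
\end{definition}

This is the category defined in \cite{Nik}. We write $U:\AlgC\to\C$ for the forgetful functor,
and omit it when no confusion can arise.

\subsection{Free algebraic fibrant objects}

Marked objects have all small colimits: take the colimit in $\C$ and mark the images of the
marked fillers. Call a marked map $X\to X'$ \emph{filling} if every horn in $X$ acquires a marked
filler in $X'$, and any two marked fillers of the same horn in $X$ become equal in $X'$. Every
marked map to an algebra is filling.

\begin{lemma}\label{chain}
Let $(X_\alpha)_{\alpha<\lambda}$ be a sequence of marked objects in which all maps
$X_\alpha\to X_{\alpha+1}$ are filling. If $\lambda$ has cofinality at least $\kappa$, the colimit
is an algebra.
\end{lemma}
\begin{proof}
A horn in the colimit comes from some $X_\alpha$, so it has a marked filler. Two marked fillers
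in the colimit come from marked fillers in a common $X_\alpha$. If their horns agree in the
colimit, they agree in some $X_\beta$, and then the fillers agree in $X_{\beta+1}$.
\end{proof}

\begin{prop}\label{reflection}
Every marked object $X$ has a marked map $\eta:X\to LX$ to an algebra, through which each marked
map from $X$ to an algebra factors uniquely.
\end{prop}
\begin{proof}
Attach one new filler to each horn, and identify it with all marked fillers of that horn. That
is, form the colimit $X^+$ in $\C$ which is universal for maps $u:X\to X^+$ and
$e_h:B_j\to X^+$, one for each horn $h:A_j\to X$, satisfying
$$e_h\iota_j=uh,\qquad e_h=ub\quad\text{for every marked filler $b$ of $h$.}$$
Mark the fillers $e_h$. Then $u$ is marked and filling. A marked map $g$ from $X$ to an algebra
has exactly one marked extension to $X^+$: we must send $e_h$ to the marked filler of $gh$, and
this choice respects both equations.

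Put $X_0=X$ and $X_{\alpha+1}=X_\alpha^+$, and take colimits at limit ordinals. Then $g$ extends
uniquely to every stage, and $LX:=X_\kappa$ is an algebra by lemma \ref{chain}.
\end{proof}

Applying $L$ to objects with the empty marking gives a left adjoint $F:\C\to\AlgC$ of $U$, with
unit $\eta$. From now on, lifting properties of marked maps refer to the category of marked
objects. By its universal property, $\eta:X\to LX$ has the left lifting property (LLP) against
every map of algebras.

\subsection{Limits and colimits in \AlgCH}

\begin{prop}\label{limits}
$\AlgC$ is cocomplete. It has all limits that exist in $\C$, and $U$ preserves them. The functor
$F$ preserves small objects.
\end{prop}
\begin{proof}
Colimits are obtained by applying $L$ to colimits of marked objects. For a sequence whose length
has cofinality at least $\kappa$, the marked colimit is already an algebra by lemma \ref{chain}.
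So $U$ preserves these colimits, and by adjunction $F$ preserves small objects.

Given a horn in a limit of underlying objects, the marked fillers of its projections form a
cone. Mark the filler defined by this cone. The limit becomes an algebra, and a map into it is
marked if and only if its projections are.
\end{proof}

\subsection{Lifting fillers along fibrations}

\begin{definition}\label{classes}
The \emph{weak equivalences} and \emph{fibrations} of $\AlgC$ are the maps which $U$ takes to weak
equivalences and fibrations, respectively. The \emph{cofibrations} are the maps with the LLP
against the trivial fibrations of $\AlgC$.
\end{definition}

\begin{lemma}\label{key}
Let $f:X\to Z$ be a marked map to an algebra, and let $X\xrightarrow{i}W\xrightarrow{p}Z$ be a
factorization of $f$ in $\C$ with $p$ a fibration. Suppose that
\begin{enumerate}
\item[(a)] $X$ is an algebra and $i$ is monic, or
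\item[(b)] $f$ is injective on marked fillers.
\end{enumerate}
Then $W$ has an algebra structure for which $i$ and $p$ are marked.
\end{lemma}
\begin{proof}
First mark the fillers $ib$, where $b$ is marked in $X$. Suppose that $ib$ and $ib'$ fill the same
horn. In case (a), $b$ and $b'$ fill the same horn in the algebra $X$, so $b=b'$. In case (b), $fb$
and $fb'$ are marked fillers of the same horn in the algebra $Z$, so $fb=fb'$ and again $b=b'$.
Thus no horn has two marked fillers.

For each horn $h$ which still has none, let $c$ be the marked filler of $ph$, choose a lift in
$$\xymatrix{
A_j\ar[r]^h\ar[d]_{\iota_j} & W\ar[d]^p\\
B_j\ar[r]_c\ar@{-->}[ru] & Z
}$$
and mark it. Now $W$ is an algebra, and $i$ and $p$ are marked by construction.
\end{proof}

\begin{corollary}\label{retract}
Let $f:X\to Z$ be a marked map to an algebra which is injective on marked fillers. If $f$ has the
LLP against the fibrations of $\AlgC$, it is a trivial cofibration in $\C$. If it has the LLP
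against the trivial fibrations of $\AlgC$, it is a cofibration in $\C$.
\end{corollary}
\begin{proof}
Factor $f=pi$ in $\C$ into a trivial cofibration and a fibration, respectively a cofibration and
a trivial fibration. By lemma \ref{key}(b) we can make $i$ a marked map and $p$ a map of algebras.
The lifting property gives a map $s$ with $sf=i$ and $ps=\id$. So $f$ is a retract of $i$.
\end{proof}

\subsection{Model structure on \AlgCH}

\begin{prop}\label{first}
Every map $f:Y\to Z$ in $\AlgC$ factors as a weak equivalence followed by a fibration.
\end{prop}
\begin{proof}
Factor $f$ in $\C$ into a trivial cofibration $i$ and a fibration $p$. Since $Y$ is fibrant, $i$
has a left inverse and is therefore monic. Apply lemma \ref{key}(a).
\end{proof}

The next proposition is Quillen's small object argument. The last paragraph of its proof is
needed only if the domains of $I$ are not small. It can be skipped for combinatorial model
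categories, and whenever the transfer principle applies in the form used in \cite{Nik}.

\begin{prop}\label{second}
Every map $f:Y\to Z$ in $\AlgC$ factors as a cofibration followed by a trivial fibration.
\end{prop}
\begin{proof}
We define marked objects $X_\alpha$ over $Z$ for all ordinals $\alpha$, starting from $X_0=Y$ and
taking colimits at limit ordinals. Given $X_\alpha$, use a fixed functorial factorization in $\C$
to obtain a cofibration $X_\alpha\to X'_\alpha$ and a trivial fibration $X'_\alpha\to Z$. Mark in
$X'_\alpha$ the images of the marked fillers of $X_\alpha$, and put $X_{\alpha+1}=LX'_\alpha$.

The map $X_\alpha\to X'_\alpha$ has the LLP against trivial fibrations of algebras, because a lift
in $\C$ is automatically marked. The map $\eta$ has this property too, and hence so do all maps
$X_\alpha\to X_\beta$. It now suffices to find an ordinal $\mu$ of cofinality at least $\kappa$
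such that every map from a domain of $I$ to $X_\mu$ factors through an earlier stage. Indeed,
$X_\mu$ is then an algebra by lemma \ref{chain}, and $Y\to X_\mu$ is a cofibration. The map
$X_\mu\to Z$ is a trivial fibration, since each lifting problem against $I$ can be solved in some
$X'_\alpha$. If the domains of $I$ are small, every sufficiently large regular cardinal $\mu$
will do.

In general we pass to a subsequence. The marked fillers of each $X_\alpha$ form a set. So there is
a strictly increasing continuous sequence of ordinals $\nu(\xi)$ such that two marked fillers of
$X_{\nu(\xi)}$ which ever become equal are already equal in $X_{\nu(\xi+1)}$. Let $\xi$ be a limit
ordinal. Any two marked fillers of $X_{\nu(\xi)}$ come from some $X_{\nu(\zeta)}$ with
$\zeta<\xi$, so the map $X_{\nu(\xi)}\to X_{\nu(\xi+\kappa)}$ is injective on marked fillers. Its
target is an algebra by lemma \ref{chain}, so it is a cofibration in $\C$ by corollary
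\ref{retract}. Thus the objects $X_{\nu(\kappa\cdot\gamma)}$, $\gamma\geq1$, form a continuous
sequence of cofibrations in $\C$. By relative smallness we can take $\mu=\nu(\kappa\cdot\lambda)$
for any sufficiently large regular cardinal $\lambda$.
\end{proof}

We can now assemble the main result.

\begin{thm}\label{main}
With the classes of definition \ref{classes}, $\AlgC$ is a cocomplete closed model category. Its
cofibrations and trivial cofibrations are generated by $FI$ and $FK$: these sets detect the
trivial fibrations and the fibrations by the right lifting property, and their domains are small
if those of $I$ and $K$ are. The adjunction
$$F:\C\rightleftarrows\AlgC:U$$
is a Quillen equivalence.
\end{thm}
\begin{proof}
Limits and colimits are provided by proposition \ref{limits}. The 2-out-of-3 axiom, the retract
axiom and the lifting of cofibrations against trivial fibrations are immediate from the
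definition. One factorization is proposition \ref{second}. For the other, write $f=pw$ as in
proposition \ref{first} and $w=qc$ as in proposition \ref{second}. Then $pq$ is a fibration, and
the cofibration $c$ is a weak equivalence by 2-out-of-3.

For the remaining lifting axiom, consider a square from a trivial cofibration $c:Y\to Z$ to a
fibration $E\to B$. By proposition \ref{first} the induced map to the pullback factors as
$$Y\xrightarrow{\ \sim\ }W\longrightarrow Z\times_BE$$
with the second map a fibration. The composite $W\to Z$ is a fibration, and it is a weak
equivalence by 2-out-of-3. Lifting $c$ against it gives a section $Z\to W$ under $Y$, and
$Z\to W\to E$ solves the lifting problem. So $\AlgC$ is a model category.

A map $p$ has the right lifting property against $FI$ or $FK$ exactly when $Up$ has it against $I$
or $K$. Together with proposition \ref{limits} this proves the claim about generators.

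Finally, $U$ is a right Quillen functor by definition. Give $X\in\C$ the empty marking. The unit
$\eta:X\to FX$ has the LLP against all maps of algebras, so it is a trivial cofibration in $\C$ by
corollary \ref{retract}. Hence a map $g:FX\to Y$ is a weak equivalence if and only if its adjoint
$Ug\circ\eta$ is one. Thus $(F,U)$ is a Quillen equivalence.
\end{proof}

Every object of $\AlgC$ is fibrant. For simplicial sets, the horn inclusions with the Quillen
model structure give the model category of algebraic Kan complexes, and the inner horn inclusions
with the Joyal model structure give that of algebraic quasi-categories \cite{Nik}.

\section{Cofibrations and smallness}\label{sec:small}

Theorem \ref{main} allows the domains of $I$ and $K$ to be only relatively small. In this section
we ask whether the domains of $FI$ and $FK$ inherit that weaker property. On the way we recover
the statement of \cite[Corollary 2.18]{Nik}.

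\begin{prop}\label{preserve}
The functor $U$ preserves trivial cofibrations, and the domains of $FK$ are small relative to the
trivial cofibrations. If all cofibrations of $\C$ are monic, then $U$ preserves cofibrations, and
the domains of $FI$ are small relative to the cofibrations.
\end{prop}
\begin{proof}
We treat both cases together. Let $f$ be a (trivial) cofibration of algebras, and take the
corresponding factorization $f=pi$ in $\C$. The map $i$ is monic, by hypothesis or because it
splits. So lemma \ref{key}(a) applies, and $f$ is a retract of $i$ as in corollary \ref{retract}.
Thus $f$ is a monic (trivial) cofibration in $\C$.

Now let $(Y_\alpha)$ be a continuous sequence of such maps in $\AlgC$. At each limit ordinal
replace $Y_\alpha$ by the marked colimit $X_\alpha$ of the earlier terms, so that
$Y_\alpha=LX_\alpha$. The map $X_\alpha\to Y_{\alpha+1}$ has the same lifting property as
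$Y_\alpha\to Y_{\alpha+1}$. It is injective on marked fillers, because the maps
$Y_\beta\to Y_{\alpha+1}$ are monic. By corollary \ref{retract} we obtain a continuous sequence of
(trivial) cofibrations in $\C$. If its length has cofinality at least $\kappa$, its colimit
underlies that of $(Y_\alpha)$ by lemma \ref{chain}. The smallness claims follow by adjunction.
\end{proof}

So $FI$ and $FK$ satisfy the smallness conditions of \cite{Hov}, and give functorial
factorizations, whenever the domains of $I$ are small or the cofibrations of $\C$ are monic.
Without some such hypothesis the domains of $FI$ need not be relatively small, even if all trivial
cofibrations are monic. The statement about generators in theorem \ref{main} therefore cannot be
strengthened in this way.

\begin{example}
Let $\C$ be the category of pairs $(T,S)$ of a topological space and a set, equipped with an
arbitrary function $T\to S$. For a space $T$ let $\hat T$ be the pair $(T,T)$ with the identity
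function. Let $D$ be the indiscrete space with two points. The weak equivalences are the maps
which are bijective on $S$, and
\begin{align*}
K=J&=\{(\emptyset,1)\to(1,1)\},\\
I&=K\cup\{(\emptyset,\emptyset)\to(\emptyset,1),\ (\emptyset,2)\to(\emptyset,1),\ \id_{\hat D}\}.
\end{align*}
A map has the right lifting property against $I$ exactly when it is a weak equivalence and has
this property against $K$. Relative $K$-cell complexes are monic weak equivalences. Relative
$I$-cell complexes change $T$ only by adding a discrete summand, so the domains of $I$ are small
relative to them. By Kan's recognition theorem \cite[Theorem 2.1.19]{Hov} we get a cofibrantly
generated model category with monic trivial cofibrations. An algebra is a pair with a section of
the function $T\to S$.

For an infinite regular cardinal $\lambda$, give $\lambda\times\{0,1\}$ the topology whose proper
closed sets are the bounded subsets. Let $T_\alpha$ be the quotient in which $\alpha\times\{0\}$ and
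$\alpha\times\{1\}$ are each collapsed to a point. Identifying two points is a pushout of
$F(\emptyset,2)\to F(\emptyset,1)$, so the algebras $\hat T_\alpha$, $\alpha<\lambda$, form a
continuous sequence of relative $FI$-cell complexes. Its colimit is $\hat D$. The points of
$T_\alpha$ are closed, so every map $D\to T_\alpha$ is constant, and the identity of $\hat D$ factors
through no stage. Hence $F\hat D$ is not small relative to such complexes.
\end{example}

\section{Outlook}\label{sec:outlook}

The smallness of the $A_j$ enters only through lemma \ref{chain}, and the cofibrant generation of
$\C$ enters the model axioms only through proposition \ref{second}. The rest of the argument
therefore applies whenever propositions \ref{reflection} and \ref{second} can be obtained by other
means. On the other hand, lemma \ref{key} chooses fillers one horn at a time. It does not apply as
it stands to fillers subject to coherence conditions, for which we refer to \cite{BH}.

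\end{document}
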